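\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fX}{\mathfrak X}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\uJ}{\underline J}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{\bf A short proof of the entropic fluctuation theorems\\ for Gaussian dynamical systems}
\author{Claude}
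\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
We give a short proof of the theorems of Jak\v si\'c, Pillet and Shirikyan on the fluctuations of entropy production in a Gaussian dynamical system, including their global large deviation principle. The reference state and the steady state are treated together. The proof rests on two elementary lemmas: a trace formula of Szeg\H o type and an inequality for the tail of a squared Gaussian variable. We also show that two subsidiary assertions of the original theorems need an additional hypothesis, and we identify it in each case.
\end{quote}

\tableofcontents

\section{Introduction}

The purpose of this paper is to reach the main results of Jak\v si\'c, Pillet and Shirikyan \cite[Theorems~2.4--2.7]{JPS1} by a much shorter route. They concern a linear evolution
\[
\dot x_t=\cL x_t
\]
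with a Gaussian initial condition. The entropy $S_t$ produced up to time $t$ is a quadratic function of $x_0$. The theorems give a closed formula for the limit $e(\alpha)$ of its scaled cumulant generating function, large deviation principles (LDP), a central limit theorem and a strong law of large numbers. Each is stated for the reference state and for the non-equilibrium steady state (NESS). Background on the fluctuation relations of \cite{ES,GC} can be found in \cite{JPR,CJPS}.

The hard part is the lower bound in the global LDP. The exponential moments of $S_t$ are finite only on a bounded interval, and $e'$ may stay bounded at its ends. The rate function then has affine pieces, which the G\"artner--Ellis theorem \cite{DZ} does not reach. Two methods are in use for Gaussian quadratic forms. The first is a change of measure whose parameter drifts towards the singularity as time grows \cite{BD,JPS1,JPS2,ZS}; see \cite{Ge} for a relative of it for diffusions. In \cite{JPS1} it requires locating the parameter, bounding the tilted form in trace norm, and proving a uniform small ball estimate. The second method splits the spectrum into a bulk and outliers, proves an LDP for each part, and combines the two \cite{BGR,MNP}. It is known from these works that the affine pieces come from the extreme eigenvalues.

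We use neither method. The rate function is strictly monotone on each side of its zero, so it is enough to estimate one-sided tails. If $X$ is a Gaussian quadratic form and $\lambda\xi^2/2$, $\lambda>0$, is one of the terms of its diagonalization, then
\begin{equation}\label{intro}
\PP(X>u+v)\ge\PP(X>u)\,\PP(\lambda\xi^2/2>v),\qquad u\in\rr,\quad v\ge0 .
\end{equation}
We estimate the first factor by Cram\'er's change of measure with a \emph{fixed} parameter. The second factor is explicit, and the product has the correct exponent. For a single term, \eqref{intro} is the classical ``new worse than used'' property of a gamma law \cite{BP}. The idea of applying such an inequality to the largest term of a weighted sum goes back to Janson \cite{Ja}, and was carried over to gamma variables by Li and Tkocz \cite{LT}. They obtain non-asymptotic tail bounds from it. Our observation is that it gives the exact rate when $u$ is placed at the mean of a tilted law.

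The other ingredient is a trace formula in the spirit of Szeg\H o's theorem \cite{GS}. The averaging over intermediate times on which it is based, and the spectral measure that appears in the limit, are taken from \cite{JPS1}. By applying the averaging to an arbitrary continuous test function, we dispense with the differentiation of determinants, the theorems of Vitali and Bryc, and a separate treatment of the NESS. We also find that the signed measure whose logarithmic potential is $e$ is positive.

Theorems~2.5 and~2.7 of \cite{JPS1}, which contain the global LDP, are proved here exactly as stated. So are Theorems~2.4 and~2.6, apart from two points at which they are false as printed. The central limit theorem for the reference state has to be centered at the mean of $S_t$, and the local LDP as $t\to\infty$ can fail when the entropy production vanishes. For both we give the necessary and sufficient condition under which the printed form holds.

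Section~\ref{s2} describes the model and states the results. Section~\ref{s3} contains the counterexamples for the two points just mentioned. Section~\ref{s4} contains the proofs, and is independent of Section~\ref{s3} and of the results of \cite{JPS1}.

\section{The model and results}\label{s2}

\subsection{Gaussian dynamical systems}

Fix a countably infinite set $\Gamma$ and put $\fX=\rr^\Gamma$, $\cK=\ell^2_\rr(\Gamma)$. Given numbers $l_n>0$ with sum $1$, let $\fX_l\supset\cK\supset\fX_l^*$ be the $\ell^2$ spaces with weights $l_n$ and $l_n^{-1}$. We write $\cT$ for the self-adjoint trace class operators on $\cK$, and $A>0$ means $\inf\spec A>0$. Every bounded $C>0$ is the covariance of a centered Gaussian measure $\omega_C$ on $\fX$, which is carried by $\fX_l$.

The generator $\cL$ is a bounded operator on $\cK$ whose adjoint preserves $\fX_l^*$. The group $U_t=\e^{t\cL}$ then extends to a flow $\phi^t$ on $\fX_l$. This flow maps $\omega_C$ to $\omega_{C_t}$, where $C_t=U_tCU_t^*$.

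We need only the basic rules of Gaussian integration \cite{Bo}. Let $\xi_k$ be independent standard normal variables, let $A\in\cT$, and let $a_k$ be the eigenvalues of $C^{1/2}AC^{1/2}$. Under $\omega_C$,
\begin{equation}\label{gauss}
(x,Ax)\overset{\rm law}{=}\sum_k a_k\xi_k^2,\qquad
\|(x,Ax)\|_{L^2}\le\sqrt3\,\|C\|\,\|A\|_1 .
\end{equation}
For a finite matrix $A$ this follows by diagonalization. For general $A$, the inequality defines $(x,Ax)$ by approximation in trace norm, and a rapidly converging approximation gives one Borel function that serves for all $C$. The result is linear in $A$, and $(x,Ax)\circ\phi^t=(x,U_t^*AU_tx)$ almost surely. Finally, if $C^{-1}+A>0$, the Gaussian measure of covariance $(C^{-1}+A)^{-1}$ has density
\begin{equation}\label{density}
\det(1+CA)^{1/2}\,\e^{-(x,Ax)/2}
\end{equation}
with respect to $\omega_C$.

\subsection{Entropy production and the steady state}

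The reference state is $\omega=\omega_D$ for a fixed covariance $D$. Set $\omega_t=\omega_{D_t}$ and $T_t=D_t^{-1}-D^{-1}$. The following hypotheses are in force throughout the paper.
\begin{quote}
{\bf (G1)} The operator $\varsigma=\frac12(\cL^*D^{-1}+D^{-1}\cL)$ belongs to $\cT$.

{\bf (G2)} $m\le D_t\le M$ for all $t\in\rr$, with constants $0<m<M<\infty$.

{\bf (G3)} $D_t$ converges strongly to an operator $D_\pm$ as $t\to\pm\infty$.

{\bf (G4)} Some unitary involution $\vartheta$ of $\cK$ anticommutes with $\cL$ and commutes with $D$.
\end{quote}
Differentiation of $D_{-t}^{-1}=U_t^*D^{-1}U_t$ gives
\begin{equation}\label{cocycle}
T_{-t}=2\int_0^tU_s^*\varsigma U_s\,\dd s .
\end{equation}
Hence (G1) is equivalent to the differentiability of $t\mapsto T_t\in\cT$ at $0$, which is the form used in \cite{JPS1}. That paper also assumes that $\vartheta$ preserves $\fX_l$. We do not need this. The hypotheses imply at once that
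\[
U_tD_\pm U_t^*=D_\pm,\qquad \vartheta D_t\vartheta=D_{-t},\qquad
\vartheta D_+\vartheta=D_-,\qquad \vartheta\varsigma\vartheta=-\varsigma .
\]

The NESS is the invariant measure $\omega_+=\omega_{D_+}$. The entropy production observable is $\sigma(x)=(x,\varsigma x)$, and we write $\sigma_s=\sigma\circ\phi^s$. Thus
\[
\omega_+(\sigma)=\tr(D_+\varsigma)=-\tr(D_-\varsigma),\qquad
S_t:=\int_0^t\sigma_s\,\dd s=\tfrac12(x,T_{-t}x).
\]

\subsection{Entropic functionals}

From now on $C$ is either $D$ or $D_+$. Define
\[
e_t(\alpha)=\log\omega_C(\e^{-\alpha S_t}),\qquad
Q_t=-C^{1/2}T_{-t}C^{1/2},\qquad
J_t=\{\alpha\in\rr\mid 1-\alpha Q_t>0\}.
\]
These objects depend on the choice of $C$. When both cases appear together, a superscript $+$ marks the case $C=D_+$. Let $\delta=m/(M-m)$.

\begin{proposition}\label{finite}
\begin{enumerate}[{\rm(1)}]
\item $J_t$ is an open interval containing $(-\delta,\delta)$. The function $e_t$ is convex, real analytic on $J_t$, and equal to $+\infty$ elsewhere.
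\item For $C=D$, one has $\log(\dd\omega_t/\dd\omega)=\int_0^t\sigma_{-s}\,\dd s$, and $e_t(\alpha)$ is the R\'enyi entropy $\log\omega((\dd\omega_t/\dd\omega)^\alpha)$. Moreover, $J_t=\{\alpha\mid D^{-1}+\alpha T_t>0\}=(-\delta_t,1+\delta_t)$ with $\delta_t\ge\delta$.
\item For $C=D_+$, one has $J_t=\{\alpha\mid D_+^{-1}-\alpha T_t>0\}$.
\item If $\varsigma\ne0$, the intervals $J_t$ stay in a bounded set as $t\to\infty$.
\end{enumerate}
\end{proposition}

Call a sequence $t_n\to\infty$ \emph{admissible} if the endpoints of $J_{t_n}$ converge in $[-\infty,\infty]$, and let $\hat J$ be the open interval between their limits. For $C=D$ this means that $\delta_{t_n}$ converges. Every sequence tending to $\infty$ has an admissible subsequence.

The limiting functional is the same for both choices of $C$. With $g(z)=z^{-1}\log(1-z)$, put
\begin{gather*}
Q=D_-^{1/2}(D_-^{-1}-D_+^{-1})D_-^{1/2},\qquad
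J_Q=\{\alpha\in\rr\mid1-\alpha Q>0\},\\
E(\alpha)=-\alpha D_-^{1/2}g(\alpha Q)D_-^{1/2},\qquad
e(\alpha)=\tr(E(\alpha)\varsigma).
\end{gather*}

\begin{theorem}\label{functional}
\begin{enumerate}[{\rm(1)}]
\item The open interval $J_Q$ contains $[0,1]$ and is symmetric about $\frac12$. The functions $E$ and $e$ are analytic on $\Omega=(\cc\setminus\rr)\cup J_Q$, and
\[
e(1-\alpha)=e(\alpha),\qquad e(0)=e(1)=0,\qquad e'(1)=-e'(0)=\omega_+(\sigma).
\]
Either $\omega_+(\sigma)=0$ and $e\equiv0$, or $\omega_+(\sigma)>0$ and $e''>0$ on $J_Q$.
\item For every admissible sequence, $\hat J\subset J_Q$ and
\begin{equation}\label{conv}
\lim_{n\to\infty}\frac1{t_n}e_{t_n}^{(j)}(\alpha)=e^{(j)}(\alpha),\qquad \alpha\in\hat J,\quad j=0,1,2 .
\end{equation}
If $\alpha$ lies outside the closure of $\hat J$, then $e_{t_n}(\alpha)=+\infty$ for large $n$. Moreover, $-1/\bar\delta\le Q\le1/(1+\bar\delta)$, where $\bar\delta=\limsup_{t\to\infty}\delta_t$.
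\item There is a positive measure $\nu$ supported in $\rr\setminus J_Q$, with $\int|r|^{-1}\dd\nu(r)<\infty$, such that
\[
e(\alpha)=-\int\log\Bigl(1-\frac\alpha r\Bigr)\dd\nu(r),\qquad\alpha\in\Omega .
\]
No other signed measure $\nu'$ that vanishes near $0$ and satisfies $\int|r|^{-1}\dd|\nu'|(r)<\infty$ represents $e$ in this way near $\alpha=0$.
\end{enumerate}
\end{theorem}

\subsection{Entropic fluctuations}

The central result is the global LDP.

\begin{theorem}\label{global}
Let $\{t_n\}$ be admissible and let $\hat I(s)=\sup_{-\alpha\in\hat J}\bigl(\alpha s-e(-\alpha)\bigr)$.
\begin{enumerate}[{\rm(1)}]
\item $\hat I:\rr\to[0,\infty]$ is convex, and its only zero is $\omega_+(\sigma)$. For $C=D$ it obeys the Evans--Searles relation $\hat I(-s)=\hat I(s)+s$.
\item For every open set $\cJ\subset\rr$,
\[
\lim_{n\to\infty}\frac1{t_n}\log\omega_C\bigl(S_{t_n}/t_n\in\cJ\bigr)=-\inf_{s\in\cJ}\hat I(s).
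\]
\end{enumerate}
\end{theorem}

For the limit $t\to\infty$ without extraction, let $\uJ$ be the interior of $\bigcup_{T>0}\bigcap_{t>T}J_t$. This is an open interval containing $(-\delta,\delta)$. For $C=D$ it equals $(-\underline\delta,1+\underline\delta)$, where $\underline\delta=\liminf_{t\to\infty}\delta_t$.

\begin{theorem}\label{local}
\begin{enumerate}[{\rm(1)}]
\item $t^{-1}e_t(\alpha)\to e(\alpha)$ for $\alpha\in\uJ$, and $\limsup_{t\to\infty}t^{-1}e_t(\alpha)=+\infty$ outside the closure of $\uJ$.
\item The function $I(s)=\sup_{-\alpha\in\uJ}(\alpha s-e(-\alpha))$ has the properties listed in Theorem~\ref{global}\,(1). If $\omega_+(\sigma)>0$, then $\mathbb I=-e'(\uJ)$ is an open interval containing $\omega_+(\sigma)$, and also $-\omega_+(\sigma)$ when $C=D$. In this case $I=I^+$ near $\omega_+(\sigma)$, and for every open set $\cJ\subset\mathbb I$,
\begin{equation}\label{localLDP}
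\lim_{t\to\infty}\frac1t\log\omega_C(S_t/t\in\cJ)=-\inf_{s\in\cJ}I(s).
\end{equation}
\item Let $Z_t=t^{-1/2}(S_t-\omega_C(S_t))$ and $a=e''(0)=e''(1)$. If $a=0$, then $Z_t\to0$ in $L^2(\omega_C)$. If $a>0$, then for every Borel set $B\subset\rr$,
\[
\lim_{t\to\infty}\omega_C(Z_t\in B)=\frac1{\sqrt{2\pi a}}\int_B\e^{-z^2/2a}\,\dd z .
\]
\item $S_t/t\to\omega_+(\sigma)$ as $t\to\infty$, $\omega_C$-almost surely.
\end{enumerate}
\end{theorem}

\head{Remark 1.}
Theorems~\ref{functional} and~\ref{global} contain \cite[Theorem~2.5]{JPS1} for $C=D$ and \cite[Theorem~2.7]{JPS1} for $C=D_+$. Proposition~\ref{finite} and Theorems~\ref{functional} and~\ref{local} contain \cite[Theorems~2.4 and~2.6]{JPS1}, subject to the next two remarks.

\head{Remark 2.}
In \cite{JPS1} the central limit theorem is centered at $t\omega_+(\sigma)$. For the NESS this is the mean of $S_t$. For the reference state, Part~(3) shows that this centering is valid if and only if
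\begin{equation}\label{centering}
\omega(S_t)-t\omega_+(\sigma)=o(\sqrt t\,).
\end{equation}
When \eqref{centering} holds and $a>0$, the convergence still holds for all Borel sets, because translations are continuous in $L^1(\rr)$.

\head{Remark 3.}
In \cite{JPS1} the local LDP \eqref{localLDP}, and the comparison of $I$ with $I^+$ on its interval of validity, are stated without assuming $\omega_+(\sigma)>0$. If $\omega_+(\sigma)=0$, then $\hat I(s)=\sup_{-\alpha\in\hat J}\alpha s$, so the values of $\hat I$ near $0$ determine $\hat J$. By Theorem~\ref{global}, \eqref{localLDP} then holds near $0$ if and only if the endpoints of $J_t$ converge as $t\to\infty$, and in that case it holds for all open sets. Likewise, $I=I^+$ near $0$ if and only if $\uJ=\uJ^+$.

\section{Examples}\label{s3}

We show that the conditions in Remarks~2 and~3 do not follow from (G1)--(G4).

\subsection{A sum of slow systems}

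We start from a variant of the toy model of \cite[Section~3.1]{JPS1}. On $\ell^2_\rr(\zz)$, let $\chi_n$ be the basis vectors and $P_n$ the corresponding projections. Put
\[
(\cL^\circ x)_n=x_{n-1}-x_{n+1},\quad(\vartheta^\circ x)_n=(-1)^nx_n,\quad
D^\circ=(1+K)^{-1},\quad K=\tfrac12(P_1-P_0).
\]
The group $U_t$ is orthogonal and tends weakly to $0$. Its matrix elements are Bessel functions of the first kind, $(\chi_n,U_t\chi_0)=b_n(2t)$. Hence (G1)--(G4) hold with $D_\pm=1$, and
\[
-Q_t=C^{1/2}(U_t^*KU_t-K)C^{1/2}.
\]
Let $c_j=(\chi_j,C\chi_j)$, so that $(c_0,c_1)$ is $(2,\frac23)$ for $C=D^\circ$ and $(1,1)$ for $C=D_+$. The vectors $\chi_0$, $\chi_1$, $U_t^*\chi_0$, $U_t^*\chi_1$ are asymptotically orthonormal. So the non-zero eigenvalues of $-Q_t$ tend to $\frac12$, $-\frac12$, $c_0/2$ and $-c_1/2$. This has two consequences.
\begin{enumerate}[(a)]
\item For $C=D^\circ$, the mean $F(t)=\omega(S_t)=-\frac12\tr Q_t$ tends to $\frac13$. It is non-negative by Jensen's inequality, since $\omega(\e^{-S_t})=1$.
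\item The continuous function $\lambda^\circ(t)=\max\spec(-Q_t)$ vanishes at $0$ and tends to $c_0/2$ at infinity. If $\tau>0$ and $b_0(2\tau)=0$, then $b_1(2\tau)\ne0$, and
\[
\lambda^\circ(\tau)\ge-(\chi_0,Q_\tau\chi_0)=\tfrac{c_0}2\bigl(1+b_1(2\tau)^2\bigr)>\tfrac{c_0}2 .
\]
\end{enumerate}

Given a summable sequence $\epsilon_k>0$, $k\ge1$, take $\cL=\bigoplus_k\epsilon_k\cL^\circ$, $D=\bigoplus_kD^\circ$ and $\vartheta=\bigoplus_k\vartheta^\circ$, with weights $l_{k,n}$ proportional to $2^{-k}(1+n^2)^{-1}$. Summability gives (G1). The other hypotheses pass to the direct sum, and $\vartheta$ preserves $\fX_l$. Since $D_+=D_-$, we have $\omega_+(\sigma)=0$.

\subsection{Two counterexamples}

\head{The centering.}
Take $\epsilon_k=k^{-3/2}$. By (a), $\omega(S_t)=\sum_kF(\epsilon_kt)\ge c\,t^{2/3}$ for some $c>0$ and all large $t$. Thus \eqref{centering} fails, and $t^{-1/2}(S_t-t\omega_+(\sigma))\to+\infty$ in probability.

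The failure also occurs with $a>0$. Take any system with $\omega_+(\sigma)>0$, such as the harmonic crystal of \cite[Section~3.2]{JPS1}. The left side of \eqref{centering} is additive under direct sums. So \eqref{centering} fails either for that system or for its direct sum with ours.

\head{The local LDP.}
Take $\epsilon_k=1/k!$ and either choice of $C$. The left endpoint of $J_t$ is $-1/\lambda(t)$, where $\lambda(t)=\sup_k\lambda^\circ(\epsilon_kt)$. By (b), $\lambda(n!\,\tau)\ge\lambda^\circ(\tau)>c_0/2$. For $t=n!\sqrt n$, each $\epsilon_kt$ is either at least $\sqrt n$ or at most $1/\sqrt n$, so $\lambda(n!\sqrt n)\to c_0/2$. Along an admissible sequence, $\hat I(s)=s/\lim\lambda(t_n)$ for $s>0$. By Theorem~\ref{global}, the limit in \eqref{localLDP} does not exist for any interval $\cJ=(s_1,s_2)$ with $0<s_1<s_2$.

\section{Proofs}\label{s4}

Let $q_k=q_k(t)$ be the eigenvalues of $Q_t$ and let $Y_k=\xi_k^2/2$. By \eqref{gauss}, under $\omega_C$,
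\begin{equation}\label{diag}
-S_t\overset{\rm law}{=}\sum_kq_kY_k .
\end{equation}
By (G2), $\|Q_t\|\le M(m^{-1}-M^{-1})=1/\delta$.

\subsection{Two auxiliary lemmas}

Let $\mu$ be the finite signed measure on $\spec Q$ defined by
\[
\int h\,\dd\mu=\tr\bigl(D_-^{1/2}h(Q)D_-^{1/2}\varsigma\bigr).
\]

\begin{lemma}\label{szego}
\begin{enumerate}[{\rm(1)}]
\item For every continuous $h:\rr\to\rr$,
\[
\lim_{t\to\infty}\frac1{2t}\sum_kq_kh(q_k)=\int h\,\dd\mu .
\]
In particular, $q\,\dd\mu(q)$ is a positive measure.
\item If $\alpha\in J_t$ for arbitrarily large $t$, then $\alpha Q\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $V_s=C_s^{-1/2}U_sC^{1/2}$ is unitary, and $V_sC^{1/2}U_s^*=C_s^{1/2}$. Since $-T_{-t}=U_s^*(D_s^{-1}-D_{s-t}^{-1})U_s$, it follows that
\[
Q_{t,s}:=V_sQ_tV_s^*=C_s^{1/2}(D_s^{-1}-D_{s-t}^{-1})C_s^{1/2}.
\]
Substitute \eqref{cocycle} for the first factor of $Q_th(Q_t)$, conjugate by $V_s$ under the trace, and put $s=ut$. This gives
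\begin{equation}\label{average}
\frac1{2t}\tr\bigl(Q_th(Q_t)\bigr)=-\int_0^1\tr\bigl(C_{ut}^{1/2}h(Q_{t,ut})C_{ut}^{1/2}\varsigma\bigr)\dd u .
\end{equation}
Continuous functions preserve strong convergence of uniformly bounded self-adjoint operators, by polynomial approximation. For both choices of $C$ we have $m\le C_s\le M$, and $C_s\to D_+$ strongly as $s\to\infty$. So for $0<u<1$,
\[
Q_{t,ut}\to D_+^{1/2}(D_+^{-1}-D_-^{-1})D_+^{1/2}=\vartheta Q\vartheta\quad\text{strongly as }t\to\infty .
\]
As $Q_{t,ut}$ is unitarily equivalent to $Q_t$, this proves (2). Since $\varsigma$ is trace class, the integrand in \eqref{average} is uniformly bounded and tends to
\[
\tr\bigl(\vartheta D_-^{1/2}h(Q)D_-^{1/2}\vartheta\varsigma\bigr)=-\int h\,\dd\mu .
\]
Dominated convergence gives the limit in (1). Positivity follows by taking $h(q)=qf(q)$ with $f\ge0$.
\end{proof}

\begin{lemma}\label{tail}
Let $Y=\xi^2/2$ with $\xi$ standard normal. Let $X=\lambda Y+R$, where $\lambda>0$ and $R$ is independent of $Y$. Then for $u\in\rr$ and $v\ge0$,
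\[
\PP(X>u+v)\ge\PP(X>u)\,\PP(\lambda Y>v).
\]
Moreover, $\PP(Y>v)\ge c\,(1+v)^{-1/2}\e^{-v}$ with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
After conditioning on $R$ and rescaling, we may assume that $X=Y$. The case $u<0$ is obvious. For $u\ge0$, a shift in the density $(\pi y)^{-1/2}\e^{-y}$ of $Y$ gives
\[
\frac{\PP(Y>u+v)}{\PP(Y>u)}=\e^{-v}\,\EE\Bigl[\sqrt{\frac Y{Y+v}}\Bigm|Y>u\Bigr].
\]
Since $y/(y+v)$ is non-decreasing in $y$, the right side is smallest at $u=0$, where the left side equals $\PP(Y>v)$. The last assertion follows from the formula for $u=0$ and the bound $Y+v\le(1+Y)(1+v)$.
\end{proof}

\subsection{Proof of Proposition~\ref{finite}}

\head{Part (1)}
We have $\EE\,\e^{\beta Y}=(1-\beta)^{-1/2}$ for $\beta<1$, and $\EE\,\e^{\beta Y}=\infty$ otherwise. By \eqref{diag} and independence, $e_t=+\infty$ outside $J_t$, and
\begin{equation}\label{et}
e_t(\alpha)=-\frac12\sum_k\log(1-\alpha q_k),\qquad\alpha\in J_t .
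\end{equation}
The assertions follow from this formula and the bound $\|Q_t\|\le1/\delta$.

\head{Part (2)}
For $C=D$ we have $1-Q_t=W^*W$ with $W=D^{-1/2}U_tD^{1/2}$. Since $\vartheta W\vartheta=W^{-1}$, the operator $\vartheta(1-Q_t)\vartheta=(WW^*)^{-1}$ is similar to $(1-Q_t)^{-1}$. So the family of positive numbers $p_k=1-q_k$ is invariant under $p\mapsto1/p$. Therefore $\det(1-Q_t)=1$. For the same reason, the set
\[
J_t=\{\alpha\mid(1-\alpha)+\alpha p_k>0\text{ for all }k\}
\]
is invariant under $\alpha\mapsto1-\alpha$, so it has the form $(-\delta_t,1+\delta_t)$ with $\delta_t\ge\delta$.

Next, $\vartheta Q_t\vartheta=-D^{1/2}T_tD^{1/2}$. This gives the other description of $J_t$, and shows that $\det(1+DT_t)=1$. By \eqref{density}, $\log(\dd\omega_t/\dd\omega)=-\frac12(x,T_tx)=\int_0^t\sigma_{-s}\,\dd s$. By \eqref{gauss}, this variable has the law \eqref{diag}, which identifies $e_t$ with the R\'enyi entropy.

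\head{Part (3)}
The condition $\alpha\in J_t$ reads $D_+^{-1}+\alpha T_{-t}>0$, and
\[
U_{-t}^*(D_+^{-1}+\alpha T_{-t})U_{-t}=D_+^{-1}-\alpha T_t .
\]

\head{Part (4)}
The inequality $D_+^{-1}\le\frac MmD^{-1}$ gives $J_t^+\subset\frac MmJ_t$, so it suffices to treat $C=D$. Suppose that $\delta_{t_n}\to\infty$ for some sequence $t_n\to\infty$. Then $\|Q_{t_n}\|\le1/\delta_{t_n}\to0$, so $D=D_-$. Hence $D_t=D$ for all $t$, and $\varsigma=0$.\qed

\subsection{Proof of Theorem~\ref{functional}}

\head{Part (1)}
We have $D_-^{-1/2}(1-\alpha Q)D_-^{-1/2}=(1-\alpha)D_-^{-1}+\alpha D_+^{-1}$. This operator is positive for $\alpha\in[0,1]$, and conjugation by $\vartheta$ replaces $\alpha$ with $1-\alpha$. This proves the claims about $J_Q$. For $\alpha\in\Omega$, the set $\alpha\spec Q$ avoids $[1,\infty)$. So $E$ and $e$ are analytic on $\Omega$, and
\begin{equation}\label{three}
e(\alpha)=-\int\frac{\log(1-\alpha q)}q\,\dd\mu,\qquad
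e'(\alpha)=\int\frac{\dd\mu}{1-\alpha q},\qquad
e''(\alpha)=\int\frac{q\,\dd\mu}{(1-\alpha q)^2}.
\end{equation}
The middle formula can be written as
\[
e'(\alpha)=\tr\Bigl(\bigl((1-\alpha)D_-^{-1}+\alpha D_+^{-1}\bigr)^{-1}\varsigma\Bigr).
\]
Hence $e'(0)=-\omega_+(\sigma)$, and conjugation by $\vartheta$ gives $e'(1-\alpha)=-e'(\alpha)$. Integrating from $\frac12$, we get $e(1-\alpha)=e(\alpha)$, and so $e(1)=e(0)=0$. If the positive measure $q\,\dd\mu$ is zero, then $e$ is affine, hence zero, and $\omega_+(\sigma)=0$. Otherwise $e''>0$ on $J_Q$, and $2\omega_+(\sigma)=e'(1)-e'(0)>0$.

\head{Part (2)}
Given $\alpha\in\hat J$, choose $\rho>1$ with $\rho\alpha\in\hat J$. Then $\alpha Q_{t_n}\le1/\rho$ for large $n$, and $\alpha Q\le1/\rho$ by Lemma~\ref{szego}\,(2). In particular, $\alpha\in J_Q$. The three integrands in \eqref{three} are continuous on the closed set $\{q\mid\alpha q\le1/\rho\}$, so they extend from it to continuous functions $h$ on $\rr$. In view of \eqref{et}, Lemma~\ref{szego}\,(1) for these three functions is exactly \eqref{conv}.

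A point outside the closure of $\hat J$ lies outside $J_{t_n}$ for large $n$. Finally, for $C=D$ and $\delta_{t_n}\to\bar\delta$, the inclusion $\hat J\subset J_Q$ is the stated bound on $Q$.

\head{Part (3)}
Since $Q\le1$, we have $|1-\alpha q|\ge\frac12$ for $\alpha=\frac12+\ii y$ and $q\in\spec Q$. By dominated convergence, $e'(\frac12+\ii y)\to\mu(\{0\})$ as $y\to\pm\infty$. This function of $y$ is odd, so $\mu(\{0\})=0$. Let $\nu$ be the image of the positive measure $q^{-1}\dd\mu(q)$ under $q\mapsto1/q$. It is supported in $\rr\setminus J_Q$, and $\int|r|^{-1}\dd\nu=|\mu|(\rr)<\infty$. The first formula in \eqref{three} is the required representation.

If $\nu'$ also represents $e$, the image of $r^{-1}\dd\nu'(r)$ under $r\mapsto1/r$ is a finite signed measure with compact support. Its moments are the Taylor coefficients of $e'$ at $0$. It therefore equals $\mu$, and $\nu'=\nu$.\qed

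\subsection{Proof of Theorem~\ref{global}}

Write $\PP=\omega_C$, $X_n=-S_{t_n}$ and $s_0=e'(0)=-\omega_+(\sigma)$, and put
\[
e^*(s)=\hat I(-s)=\sup_{\alpha\in\hat J}\bigl(\alpha s-e(\alpha)\bigr).
\]

\head{Part (1)}
The function $e^*$ is convex. The concave function $\alpha s-e(\alpha)$ vanishes at the interior point $\alpha=0$, where its derivative is $s-s_0$. So $e^*(s_0)=0$, and $e^*(s)>0$ for $s\ne s_0$. For $C=D$, the substitution $\alpha\mapsto1-\alpha$ gives $e^*(s)=s+e^*(-s)$.

\head{Part (2)}
If $\varsigma=0$, then $S_t=0$, $\hat J=\rr$ and $\hat I=\infty$ away from $0$, so the claim is evident. Otherwise $\hat J$ is bounded, by Proposition~\ref{finite}\,(4). As $e(\alpha)\ge\alpha s_0$, the convex function $e^*$ is then finite, and hence continuous. By Part~(1), it is strictly monotone and unbounded on each side of $s_0$.

\medskip
{\it Step 1: Tails.} We claim that
\begin{equation}\label{tails}
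\lim_{n\to\infty}\frac1{t_n}\log\PP(X_n>t_ns)=-e^*(s),\qquad s>s_0 .
\end{equation}
Changing the signs of $X_n$ and $\alpha$ in the argument gives the same limit for $\PP(X_n<t_ns)$ when $s<s_0$.

For $s>s_0$, only $\alpha\ge0$ contributes to the supremum $e^*(s)$. So the upper bound in \eqref{tails} follows from Markov's inequality $\PP(X_n>t_ns)\le\exp(e_{t_n}(\alpha)-\alpha t_ns)$.

For the lower bound, let $b$ and $b_n$ be the right endpoints of $\hat J$ and $J_{t_n}$. Fix $\varepsilon>0$ and $\alpha\in[0,b)$ such that $r:=e'(\alpha)\le s$. Under the probability measure $\e^{\alpha X_n-e_{t_n}(\alpha)}\PP$, the variable $X_n/t_n$ has mean $e_{t_n}'(\alpha)/t_n\to r$ and variance $e_{t_n}''(\alpha)/t_n^2\to0$, by \eqref{conv}. For large $n$, this measure gives the event $|X_n/t_n-r|<\varepsilon$ probability at least $\frac12$. Hence
\[
\PP\bigl(X_n>t_n(r-\varepsilon)\bigr)\ge\tfrac12\exp\bigl(e_{t_n}(\alpha)-\alpha t_n(r+\varepsilon)\bigr).
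\]
For large $n$, the number $1/b_n$ is the largest eigenvalue of $Q_{t_n}$. By \eqref{diag}, we can apply Lemma~\ref{tail} to $X_n$ with
\[
\lambda=1/b_n,\qquad u=t_n(r-\varepsilon),\qquad v=t_n(s-r+\varepsilon).
\]
Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain
\[
\liminf_{n\to\infty}\frac1{t_n}\log\PP(X_n>t_ns)\ge e(\alpha)-\alpha r-b(s-r)
\ge-e^*(s)-(b-\alpha)\bigl(s-e'(\alpha)\bigr).
\]
If $e'$ takes the value $s$ on $[0,b)$, the last term vanishes at that point. If it does not, then $s_0\le e'<s$ on all of $[0,b)$, and the last term tends to $0$ as $\alpha\uparrow b$. This proves \eqref{tails}.

\medskip
{\it Step 2: Open sets.} Let $G=-\cJ$ be non-empty, and let $\kappa=\inf_Ge^*$. If $s\in G$ and $s>s_0$, then $(s,s+\varepsilon]\subset G$ for small $\varepsilon$. Since $e^*(s+\varepsilon)>e^*(s)$, subtracting two tails in \eqref{tails} gives
\[
\liminf_{n\to\infty}\frac1{t_n}\log\PP(X_n/t_n\in G)\ge-e^*(s).
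\]
The same holds for $s<s_0$. By continuity, omitting $s_0$ from $G$ does not change $\kappa$, so the lower bound $-\kappa$ follows.

The upper bound is trivial if $\kappa=0$. If $0<\kappa'<\kappa$, choose $s_1<s_0<s_2$ with $e^*(s_1)=e^*(s_2)=\kappa'$. Then $G$ is disjoint from $[s_1,s_2]$, and Step~1 gives
\[
\PP(X_n/t_n\in G)\le\PP(X_n<t_ns_1)+\PP(X_n>t_ns_2)=\e^{-t_n(\kappa'+o(1))}.
\]
It remains to let $\kappa'\uparrow\kappa$.\qed

\subsection{Proof of Theorem~\ref{local}}

\head{Part (1)}
Every sequence tending to $\infty$ has an admissible subsequence, and its interval $\hat J$ contains $\uJ$. So \eqref{conv} holds on $\uJ$ for the full limit $t\to\infty$. A point outside the closure of $\uJ$ lies outside $J_t$ for arbitrarily large $t$. For later use, we note that the case $\alpha=0$ gives
\begin{equation}\label{moments}
\frac1t\,\omega_C(S_t)\to\omega_+(\sigma),\qquad
\frac1t\operatorname{Var}S_t=\frac1{2t}\sum_kq_k^2\to a .
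\end{equation}

\head{Part (2)}
The proof of Theorem~\ref{global}\,(1) applies to $I$ without change. If $\omega_+(\sigma)>0$, then $e''>0$, so $\mathbb I$ is an open interval. It contains $-e'(0)$, and also $-e'(1)$ when $C=D$.

Let $s=-e'(\beta)$ with $\beta\in\uJ$. The concave function $-\alpha s-e(\alpha)$ attains its maximum over $J_Q$ at $\alpha=\beta$. Hence $\hat I=I$ on $\mathbb I$ for every admissible sequence, and \eqref{localLDP} follows from Theorem~\ref{global} by passing to subsequences. For the same reason, $I=I^+$ on $-e'((-\delta,\delta))$.

\head{Part (3)}
The case $a=0$ is contained in \eqref{moments}. Let $a>0$ and $w_k=q_k/\sqrt t$. Then $\sum_kw_k^2\to2a$ and $\sup_k|w_k|=O(t^{-1/2})$. By \eqref{diag}, the characteristic function of $Z_t$ satisfies, for fixed $u$,
\[
\psi_t(u)=\prod_k\e^{\ii uw_k/2}(1+\ii uw_k)^{-1/2}
=\exp\Bigl(-\frac{u^2}4\sum_kw_k^2+O(t^{-1/2})\Bigr)\to\e^{-au^2/2}.
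\]
For large $t$, the indices can be divided into four groups with $\sum w_k^2\ge a/4$ in each. Therefore
\[
|\psi_t(u)|=\prod_k(1+u^2w_k^2)^{-1/4}\le(1+au^2/4)^{-1}.
\]
By Fourier inversion and dominated convergence, the density of $Z_t$ converges pointwise to the Gaussian density. By Scheff\'e's lemma it converges in $L^1(\rr)$, which gives the claim for all Borel sets.

\head{Part (4)}
By \eqref{moments}, the variances of $S_{n^2}/n^2$ are summable, so $S_{n^2}/n^2\to\omega_+(\sigma)$ almost surely. For $n^2\le t\le(n+1)^2$,
\[
|S_t-S_{n^2}|\le R_n:=\int_{n^2}^{(n+1)^2}|\sigma_s|\,\dd s .
\]
By \eqref{gauss}, $\|\sigma_s\|_{L^2(\omega_C)}=\|\sigma\|_{L^2(\omega_{C_s})}\le\sqrt3\,M\|\varsigma\|_1$. Hence $\|R_n/n^2\|_{L^2}^2=O(n^{-2})$ is summable, and $R_n/n^2\to0$ almost surely.\qed

\begin{thebibliography}{CJPS}

\bibitem[BD]{BD} Bryc, W., and Dembo, A.:
Large deviations for quadratic functionals of Gaussian processes.
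J. Theoret. Probab. {\bf 10}, 307--332 (1997).

\bibitem[BGR]{BGR} Bercu, B., Gamboa, F., and Rouault, A.:
Large deviations for quadratic forms of stationary Gaussian processes.
Stochastic Process. Appl. {\bf 71}, 75--90 (1997).

\bibitem[Bo]{Bo} Bogachev, V.I.:
{\em Gaussian Measures.} AMS, Providence (1998).

\bibitem[BP]{BP} Barlow, R.E., and Proschan, F.:
{\em Statistical Theory of Reliability and Life Testing.} Holt, Rinehart and Winston, New York (1975).

\bibitem[CJPS]{CJPS} Cuneo, N., Jak\v si\'c, V., Pillet, C.-A., and Shirikyan, A.:
What is a fluctuation theorem? arXiv:2602.11768.

\bibitem[DZ]{DZ} Dembo, A., and Zeitouni, O.:
{\em Large Deviations Techniques and Applications.} Second edition. Springer, New York (1998).

\bibitem[ES]{ES} Evans, D.J., and Searles, D.J.:
Equilibrium microstates which generate second law violating steady states.
Phys. Rev. E {\bf 50}, 1645--1648 (1994).

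\bibitem[GC]{GC} Gallavotti, G., and Cohen, E.G.D.:
Dynamical ensembles in stationary states.
J. Stat. Phys. {\bf 80}, 931--970 (1995).

\bibitem[Ge]{Ge} Ge, H.:
A full large-deviation principle for entropy production of diffusion processes on $\rr^d$. arXiv:2612.06970.

\bibitem[GS]{GS} Grenander, U., and Szeg\H o, G.:
{\em Toeplitz Forms and Their Applications.} University of California Press, Berkeley (1958).

\bibitem[Ja]{Ja} Janson, S.:
Tail bounds for sums of geometric and exponential variables.
Statist. Probab. Lett. {\bf 135}, 1--6 (2018).

\bibitem[JPR]{JPR} Jak\v si\'c, V., Pillet, C.-A., and Rey-Bellet, L.:
Entropic fluctuations in statistical mechanics I. Classical dynamical systems.
Nonlinearity {\bf 24}, 699--763 (2011).

\bibitem[JPS1]{JPS1} Jak\v si\'c, V., Pillet, C.-A., and Shirikyan, A.:
Entropic fluctuations in Gaussian dynamical systems.
Rep. Math. Phys. {\bf 77}, 335--376 (2016). Statements and numbering refer to arXiv:1509.03244.

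\bibitem[JPS2]{JPS2} Jak\v si\'c, V., Pillet, C.-A., and Shirikyan, A.:
Entropic fluctuations in thermally driven harmonic networks.
J. Stat. Phys. {\bf 166}, 926--1015 (2017).

\bibitem[LT]{LT} Li, J., and Tkocz, T.:
Tail bounds for sums of independent two-sided exponential random variables. arXiv:2109.14387.

\bibitem[MNP]{MNP} Ma\"{\i}da, M., Najim, J., and P\'ech\'e, S.:
Large deviations for weighted empirical mean with outliers. arXiv:math/0605491.

\bibitem[ZS]{ZS} Zamparo, M., and Semeraro, M.:
Large deviations for quadratic functionals of stable Gauss--Markov chains and entropy production. arXiv:2204.08059.

\end{thebibliography}
\end{document}
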